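\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}

\title{Real chromatic zeros of planar bipartite graphs:\\
A disproof of the Salas--Sokal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau=(1+\sqrt5)/2$. Salas and Sokal conjectured in 2001 that the chromatic
polynomial of every planar bipartite graph is positive on $[\tau^2,\infty)$.
We disprove this conjecture. The real chromatic zeros of planar bipartite graphs
are dense in an open interval containing $\tau^2$, and at every point of this
interval other than $\tau^2$ some such graph has a negative chromatic polynomial.
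At $\tau^2$ itself we show that positivity does hold. The proof writes the
chromatic polynomial as a sum of contributions of three phases, and locates the
zeros, with exponentially small error, at the points where two phases coexist.
The main step is to construct a graph in which the phase whose amplitude vanishes
at $\tau^2$ has the largest weight. No computer calculations are used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The chromatic polynomial $P_G(q)$ counts the proper $q$-colorings of a graph $G$.
It is also the partition function of the $q$-state Potts antiferromagnet at zero
temperature. Its real zeros have been studied above all for planar graphs.
Birkhoff and Lewis \cite{BL} proved that a loopless planar graph has no zeros in
$[5,\infty)$ and conjectured the same for $[4,\infty)$. Thomassen \cite{Th} showed
that the zeros of planar graphs are dense in $[32/27,3]$, and Perrett and Thomassen
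\cite{PT} extended this to $[32/27,4]$ apart from a short interval around $\tau+2$,
where $\tau=(1+\sqrt5)/2$. Royle \cite{R} found triangulations with real zeros
tending to $4$. Recently Mactabi \cite{M} showed that zeros of triangulations
accumulate at every non-integer Beraha number $4\cos^2(\pi/p)$.

These results say nothing about bipartite graphs. Without planarity, bipartite
graphs have arbitrarily large real zeros \cite{W}. In the planar case, Salas and
Sokal \cite{SS} found families with real zeros tending to the Beraha number
$\tau^2=\tau+1\approx2.618$, and proposed that this is the largest possible limit.
We quote their conjecture from Jackson's survey \cite[Sect.~2.5]{J}.

\medskip\noindent
\textbf{Conjecture (Salas--Sokal).} \emph{If $G$ is planar and bipartite, then
$P_G(q)>0$ for all real $q\ge\tau^2$.}

\medskip\noindent
To our knowledge, no planar bipartite graph with a real zero above $\tau^2$ has been
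reported. We prove here that such zeros exist, and that they are dense in an interval.
We also prove the conjectured inequality at $q=\tau^2$, which is thus an isolated
point of positivity.

Our approach comes from the theory of first-order phase transitions. Biskup, Borgs,
Chayes, Kleinwaks and Koteck\'y \cite{BBCKK} represent a partition function as a sum of
exponential terms, one for each phase, plus a small error. They use Rouch\'e's Theorem to
place the zeros near the points where two leading terms cancel. They also observe that a
reflection symmetry forces a sufficiently isolated zero onto the axis of the reflection.
The first of these ideas has its algebraic origin in the theorem of Beraha, Kahane and
Weiss \cite{BKW}. We design graphs for which a point of two-phase coexistence falls
at a prescribed place on the real axis.

\subsection{Basic ideas}

Take a plane bipartite graph $H$ bounded by a $4$-cycle, and glue $n$ copies of it
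into a necklace, like the segments of an orange. The resulting graph $G$ satisfies
\begin{equation}\label{intro}
P_G(q)=q\bigl[\zeta_0(q)^n+(q-1)\,\zeta_1(q)^n+D(q)\,\zeta_2(q)^n\bigr],
\qquad D(q)=q^2-3q+1,
\end{equation}
where $\zeta_0,\zeta_1,\zeta_2$ are polynomials determined by $H$. We regard the three terms
as phases with weights $\zeta_i$. The amplitude $D$ of the third phase vanishes at $\tau^2$.
The role of vanishing amplitudes at Beraha numbers is well known, see \cite{Sa,SS,JS}.

Suppose that the third phase has the largest weight. If $\zeta_2>0$, then \eqref{intro}
produces zeros approaching $\tau^2$ from below, which is consistent with the conjecture.
But we may take a high power of $H$, turn it by a quarter turn, and use it as a segment
of a new necklace. The turned segment has weights $\zeta_0$ and $\zeta_1$ of \emph{opposite
signs}. By mixing it with empty segments we remove the third phase and move
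the coexistence point of the other two at will. Tuning two multiplicities in this way is
also the device behind Sokal's density theorem for complex zeros \cite{So}.

It remains to find $H$ for which the third phase dominates at $q=\tau^2$. We use a long
cylinder, cut from the square lattice along its diagonals, with five vertices in each row.
At $q=\tau^2$ its transfer matrix has an eigenvector that contributes to $\zeta_2$ but
to no chromatic polynomial of a planar graph. The eigenvalue is the root of a quadratic
equation and has modulus greater than $4.6$. On the other hand, the chromatic polynomials
of the capped cylinders, which determine $\zeta_0$ and $\zeta_1$, grow by a factor of
at most $4.51$ per row.

\subsection{Discussion of assumptions and results}

The two steps above are independent, and we state them separately. Assumption~A
in Sect.~\ref{s21} says that the third phase dominates for some $H$ at a point
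$q_0\in(2,3)$. Theorem~\ref{T:zeros} derives from it the existence, location and
density of real zeros near $q_0$. Theorem~\ref{T:dom} verifies Assumption~A at
$q_0=\tau^2$. Together they give the unconditional Theorem~\ref{T:main}.

Two classical tools enter the verification. One is Tutte's linear relation at $\tau^2$
\cite{Tu}, which Fendley and Krushkal \cite{FK} identified with a Jones--Wenzl
projector. The other is Pasquier's height representation \cite{P}. Our eigenvector
is an instance of the embeddings between modules of the affine Temperley--Lieb algebra
studied by Graham and Lehrer \cite{GL}. We prove directly everything that we need
from these sources.

\section{Main results}

\subsection{Tiles and their weights}\label{s21}

Graphs may have parallel edges, which do not affect the chromatic polynomial, but no
loops. A \emph{tile} is a connected bipartite graph drawn in a closed disc whose boundary
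is a $4$-cycle $abcd$ of the graph. The \emph{empty tile} $F$ consists of this cycle alone.
We use three operations.
\begin{enumerate}
\item[(1)] The \emph{product} $HH'$ is obtained by gluing the path $bcd$ of $H$ to the
path $b'a'd'$ of $H'$. It is a tile with boundary $abc'd$.
\item[(2)] The \emph{rotation} $H^\perp$ is the same graph as $H$, with boundary $bcda$.
\item[(3)] The \emph{closure} $\overline H$ is obtained by identifying $a$ with $c$. It
is a planar bipartite graph.
\end{enumerate}
We write $\delta_{uv}$ for the indicator that the vertices $u$ and $v$ have the same color.
We write $H/bd$ and $H+bd$ for the planar graphs obtained by identifying $b$ with $d$ and
by joining them with an edge, respectively.

\begin{lemma}\label{L:tile}
For each tile $H$ there are polynomials $\alpha,\beta,\gamma\in\Z[q]$ such that every
proper $q$-coloring of the boundary has $\alpha+\beta\delta_{ac}+\gamma\delta_{bd}$
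proper extensions to $H$. Define the \emph{weights} of $H$ by
\begin{equation}\label{weights}
\zeta_0=(q-1)(\alpha+\gamma)+\beta,\qquad \zeta_1=(q-2)\alpha+\beta,\qquad \zeta_2=\beta .
\end{equation}
Then the following holds:
\begin{enumerate}
\item[(1)] $\zeta_i(HH')=\zeta_i(H)\zeta_i(H')$ for $i=0,1,2$. The weights of $F$ are
$(q-1,q-2,0)$.
\item[(2)] $P_{\overline H}=q[\zeta_0+(q-1)\zeta_1+D\zeta_2]$, with $D$ as in \eqref{intro}.
\item[(3)] $P_{H/bd}=q(q-1)\zeta_0$ and $P_{H+bd}=q(q-1)(q-2)\zeta_1$.
\item[(4)] The weights of $H^\perp$ are obtained from those of $H$ by a matrix that
depends only on $q$ and is analytic for $q\ne1,2$. This matrix maps $(0,0,1)$ to
\begin{equation}\label{turn}
\frac1{(q-1)(q-2)}\bigl((q-2)D,\;-D,\;1\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

Lemma~\ref{L:tile} is proved in Sect.~\ref{s31}. We can now formulate our hypothesis on
a point $q_0\in(2,3)$.

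\medskip\noindent
\textbf{Assumption A.} There is a tile $H$ whose weights at $q=q_0$ satisfy
\begin{equation}\label{assA}
|\zeta_2|>\max\{|\zeta_0|,|\zeta_1|\}.
\end{equation}

\subsection{Chromatic zeros}

Given a tile $H$ and integers $N\ge1$ and $k,l\ge0$, let $G_{N,k,l}$ be the closure of the tile
\begin{equation}\label{GNkl}
\bigl((H^N)^\perp\bigr)^{2k+2l+1}\,F^{2k+1}.
\end{equation}
For $k,l\ge1$, let $q_{k,l}$ be the unique solution in $(2,3)$ of
\begin{equation}\label{coex}
(q-1)^k(q-2)^l=1 .
\end{equation}
Equivalently, $k/l=-\log(q-2)/\log(q-1)$. The right-hand side is a decreasing homeomorphism
of $(2,3)$ onto $(0,\infty)$ and equals $1$ at $\tau^2$. So the points $q_{k,l}$ with
$k\ne l$ are dense in $(2,3)$, and $q_{k,l}>\tau^2$ exactly when $k<l$.

\begin{theorem}\label{T:zeros}
Suppose that Assumption~A holds at $q_0\in(2,3)$ with the tile $H$. Then there are an open
interval $I\ni q_0$ and a number $\theta\in(0,1)$ such that:
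\begin{enumerate}
\item[(1)] For each $q\in I\setminus\{\tau^2\}$ and all large even $N$, the chromatic polynomial
of $G_{N,0,1}$ (if $q>\tau^2$) or of $G_{N,1,0}$ (if $q<\tau^2$) is negative at $q$.
\item[(2)] If $k,l\ge1$ are distinct and $q_{k,l}\in I$, then there are $r,C>0$ such that,
for all large $N$, the chromatic polynomial of $G_{N,k,l}$ has exactly one zero in the
complex disc $|q-q_{k,l}|<r$. This zero is simple, real, and within distance $C\theta^N$
of $q_{k,l}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:zeros} is proved in Sect.~\ref{s32}. The next theorem supplies its hypothesis.

\begin{theorem}\label{T:dom}
Assumption~A holds at $q_0=\tau^2$.
\end{theorem}

Theorem~\ref{T:dom} is proved in Sect.~\ref{s4}, subject to two lemmas whose proofs are in
Sect.~\ref{s5}. Since the points $q_{k,l}$ are dense, the two theorems immediately
give our main result.

\begin{theorem}\label{T:main}
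There is an $\epsilon>0$ such that:
\begin{enumerate}
\item[(1)] For each real $q$ with $0<|q-\tau^2|<\epsilon$ there is a planar bipartite graph $G$
with $P_G(q)<0$.
\item[(2)] The real chromatic zeros of planar bipartite graphs are dense in
$[\tau^2-\epsilon,\tau^2+\epsilon]$.
\end{enumerate}
In particular, the Salas--Sokal conjecture is false.
\end{theorem}

\subsection{Positivity at $\tau^2$}

The point $\tau^2$ has to be excluded from Theorem~\ref{T:main}(1). This follows from a
hard-core representation, which we will also need in Sect.~\ref{s52}. Let $G$ be a connected
plane graph, $U$ an independent set of vertices and $f$ a face. Let $n_f(U)$ be the number of
steps of the boundary walk of $f$ that have no endpoint in $U$, and put
\begin{equation}\label{wf}
w_f(U)=\mathbf 1\{U\text{ does not meet }\partial f\}+\tau\,(-\tau)^{-n_f(U)} .
\end{equation}

\begin{theorem}\label{T:pos}
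For every connected plane graph $G=(V,E)$ with at least one edge,
\begin{equation}\label{hc}
P_G(\tau^2)=\frac{\tau^{2|V|-|E|}}{1+\tau^2}\sum_{U\text{ \rm independent}}
\tau^{-|U|}\prod_f w_f(U).
\end{equation}
Consequently, $P_G(\tau^2)>0$ for every planar bipartite graph $G$.
\end{theorem}

Formula \eqref{hc} is the height representation of \cite{P}, with the heights on the faces
summed out.

\begin{proof}
We start from $P_G(q)=\sum_{A\subset E}(-1)^{|A|}q^{c(A)}$, where $c(A)$ is the number of components
of $(V,A)$. The boundary of a thin neighborhood of $(V,A)$ in the sphere consists of
$\ell(A)=2c(A)+|A|-|V|$ disjoint loops. Hence
\begin{equation}\label{loops}
P_G(\tau^2)=\tau^{|V|}\sum_{A\subset E}(-\tau)^{-|A|}\,\tau^{\ell(A)} .
\end{equation}
The loops cut the sphere into regions, whose adjacency graph is a tree with $\ell(A)$ edges.
Each region retracts onto a cluster of $A$ or onto a cluster of the edges dual to $E\setminus A$.
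Comparing Euler characteristics, we see that for a region $R$ of degree $\deg R$ in the tree,
$2-\deg R$ is the number of vertices minus the number of edges of its cluster.

Put $S(0)=1$ and $S(1)=\tau$. Call a labeling $h$ of the regions by $0$ and $1$ admissible if
no two adjacent regions have label $0$. The sum of $S(h')$ over the labels $h'$ allowed next
to a label $h$ is $\tau S(h)$. Removing leaves one at a time, we get
\[
\sum_{h\text{ admissible}}\ \prod_R S(h_R)^{2-\deg R}=(1+\tau^2)\,\tau^{\ell(A)} .
\]
We insert this in \eqref{loops} and sum over $A$ first. The result is
\[
(1+\tau^2)P_G(\tau^2)=\tau^{|V|}\sum_h\prod_vS(h_v)\prod_fS(h_f)
\prod_{e}\Bigl[\frac{\mathbf 1\{h_f=h_{f'}\}}{S(h_f)}
-\frac{\mathbf 1\{h_u=h_v\}}{\tau S(h_u)}\Bigr].
\]
Here $h$ labels the vertices and faces so that no vertex and incident face both have label $0$.
In the last product, $u,v$ are the ends of $e$ and $f,f'$ are the faces on its two sides.

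Let $U$ be the set of vertices with label $0$. The bracket equals $0$ if both ends of $e$ are in
$U$, and $\tau^{-1}$ if exactly one is. If neither is, it equals $\tau^{-1}(-\tau)^{-h_f-h_{f'}}$,
because $1-\tau^{-2}=\tau^{-1}$. The sums over the labels $h_f$ now factorize and give \eqref{wf}.
This proves \eqref{hc}.

Since $U$ is independent, $n_f(U)$ is the length of the boundary walk of $f$ minus twice the
number of its visits to $U$. If $G$ is bipartite, this number is even, so every term in \eqref{hc} is
positive. The chromatic polynomial is multiplicative over components, and an isolated vertex
contributes the factor $\tau^2$. The last claim follows.
\end{proof}

\subsection{Discussion}

Theorem~\ref{T:main} shows that the supremum of the real chromatic zeros of planar bipartite
graphs is strictly larger than $\tau^2$. We do not determine this supremum, and we do not compute
$\epsilon$, which is obtained by continuity from a strict inequality at $\tau^2$.

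By Theorem~\ref{T:zeros}, the zeros are dense in the set of all $q_0\in(2,3)$ at which
Assumption~A holds. Transfer-matrix studies of the square lattice \cite{JS} suggest that the third
phase dominates on wide strips throughout $(2,3)$. We therefore expect the zeros to be dense in
$[2,3]$, but we have no proof of this.

Theorems~\ref{T:main} and~\ref{T:pos} together are an analogue, for bipartite graphs, of the
behavior that Perrett and Thomassen \cite{PT} conjectured for all planar graphs near $\tau+2$.
By planar duality, they also apply to the flow polynomials of planar Eulerian graphs.

\section{Zeros from a dominant tile}

In this section we prove Lemma~\ref{L:tile} and Theorem~\ref{T:zeros}. We first explain how to
compute with colorings when $q$ is not an integer.

\subsection{Auxiliary claims}\label{s31}

Let $X$ be a finite set of \emph{terminals}. For a partition $\pi$ of $X$, let $\delta_\pi$ be
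the indicator that a coloring of $X$ is constant on each block of $\pi$. For integer $q\ge|X|$
these functions are linearly independent. A \emph{state} is a formal linear combination of the
$\delta_\pi$.

We can add a terminal as a singleton block, multiply states by the rule
$\delta_\pi\delta_\sigma=\delta_{\pi\vee\sigma}$, and sum over the color of a terminal $x$.
The last operation removes $x$ from its block, and multiplies by $q$ if $x$ was a singleton.
These rules make sense for every complex $q$. Their coefficients are polynomials in $q$, so an
identity that holds for colorings with all large integers $q$ holds for every $q$.

The state of a graph with terminals $X$ is $\prod_{uv\in E}(1-\delta_{uv})$, summed over the
colors of the other vertices. Summing over the terminals as well gives the chromatic polynomial.
We also allow \emph{links}, which are edges carrying the factor $\delta_{uv}$ and thus
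identify their ends. A state on cyclically ordered terminals is called \emph{planar} if it is a
combination of the $\delta_\pi$ with $\pi$ non-crossing. By expanding the product over the edges, we see that
a graph drawn in a disc, with the terminals on the boundary, has a planar state.

\begin{proof}[Proof of Lemma~\ref{L:tile}]
Let
\begin{equation}\label{R}
R=(1-\delta_{ab})(1-\delta_{bc})(1-\delta_{cd})(1-\delta_{da}).
\end{equation}
The state of a tile is planar and is unchanged by multiplication by $R$. This multiplication kills
$\delta_\pi$ whenever two consecutive terminals share a block. The remaining non-crossing partitions
give the states $R$, $R\delta_{ac}$ and $R\delta_{bd}$, which are linearly independent. So the state
of the tile is $R(\alpha+\beta\delta_{ac}+\gamma\delta_{bd})$.

Fix the colors of $b$ and $d$. The number of extensions is then a matrix indexed by the colors of
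$a$ and $c$. Its size is $q-1$ if $\delta_{bd}=1$ and $q-2$ otherwise. It equals $\beta$ times the identity
plus $\alpha+\gamma\delta_{bd}$ times the all-ones matrix. Its eigenvalue on constant vectors is
$\zeta_0$ in the first case and $\zeta_1$ in the second, and its eigenvalue on their orthogonal complement is
$\zeta_2$. The product of tiles corresponds to the product of these matrices, and $F$ has
$(\alpha,\beta,\gamma)=(1,0,0)$. This proves (1).

Taking traces gives
\[
P_{\overline H}=q\bigl[\zeta_0+(q-2)\zeta_2\bigr]+q(q-1)\bigl[\zeta_1+(q-3)\zeta_2\bigr],
\]
which is (2). Summing all entries of each of the two matrices gives (3).

Rotation exchanges $\beta$ and $\gamma$, and \eqref{weights} is invertible for $q\ne1,2$.
The weights $(0,0,1)$ correspond to
\[
(\alpha,\beta,\gamma)=\frac1{(q-1)(q-2)}\bigl(1-q,\;(q-1)(q-2),\;1\bigr).
\]
Exchange $\beta$ and $\gamma$, and use $1-(q-1)(q-2)=-D$ and $(q-1)^2(q-3)+1=(q-2)D$. This gives
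\eqref{turn}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:zeros}}\label{s32}

By continuity, there are a closed disc $\D\subset\{2<\operatorname{Re}q<3\}$ centered at $q_0$ and
a number $\theta<1$ such that $\zeta_2(H)\ne0$ and $|\zeta_i(H)|\le\theta|\zeta_2(H)|$ on $\D$ for $i=0,1$.
Let $I$ be the set of real points in the interior of $\D$. Write $\widetilde H=(H^N)^\perp$ and
$m=2k+2l+1$.

By Lemma~\ref{L:tile}(1) and (4), the weights of $\widetilde H$, divided by $\zeta_2(H)^N$, equal
\eqref{turn} up to an error $O(\theta^N)$, uniformly on $\D$. The tile \eqref{GNkl} contains a factor
$F$, so its third weight vanishes. Only two phases remain:
\[
P_{G_{N,k,l}}=q\bigl[(q-1)^{2k+1}\zeta_0(\widetilde H)^m+(q-1)(q-2)^{2k+1}\zeta_1(\widetilde H)^m\bigr].
\]
Since $m$ is odd, we obtain
\begin{equation}\label{fg}
\zeta_2(H)^{-Nm}P_{G_{N,k,l}}=f+g_N,\qquad \sup_{\D}|g_N|\le C_1\theta^N,
\end{equation}
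where $C_1$ does not depend on $N$ and
\begin{equation}\label{f}
f(q)=q(q-1)(q-2)^{2k+1}\Bigl(\frac{D(q)}{(q-1)(q-2)}\Bigr)^m\bigl[(q-1)^{2k}(q-2)^{2l}-1\bigr].
\end{equation}

We first prove claim (1). For $q\in I$ and even $N$, the prefactor in \eqref{fg} is positive, and $D(q)$
has the sign of $q-\tau^2$. The bracket in \eqref{f} is negative for $(k,l)=(0,1)$ and positive for
$(k,l)=(1,0)$. Thus $f(q)<0$ in both cases of the claim, and \eqref{fg} applies.

For claim (2), note that $q_{k,l}\ne\tau^2$ and that the bracket in \eqref{f} has a positive derivative at $q_{k,l}$.
So $q_{k,l}$ is a simple zero of $f$. Choose $r,c>0$ such that the disc $|q-q_{k,l}|\le r$ lies in
$\D$ and $|f(q)|\ge c|q-q_{k,l}|$ on it. For large $N$ we have $|g_N|<|f|$ on both circles
\[
|q-q_{k,l}|=r\qquad\text{and}\qquad|q-q_{k,l}|=2C_1\theta^N/c .
\]
By Rouch\'e's Theorem, each of them encloses exactly one zero of $P_{G_{N,k,l}}$, counted with multiplicity.
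The polynomial has real coefficients and the circles are symmetric under complex conjugation, so this
zero is real.\qed

\section{Construction of a dominant tile}\label{s4}

From now on $q=\tau^2$, so that $q-1=\tau$ and $q-2=\tau^{-1}$. We introduce the null state and
the cylinders, state two lemmas, and deduce Theorem~\ref{T:dom} from them.

\subsection{The null state}

For four terminals $a,b,c,d$ in cyclic order, and with $R$ as in \eqref{R}, let
\begin{equation}\label{J}
J(a,b,c,d)=R\,(\delta_{ac}+\delta_{bd}-\tau).
\end{equation}
This state is planar and is invariant under cyclic shifts of its arguments.

\begin{lemma}\label{L:null}
The state $J$ has the following properties:
\begin{enumerate}
\item[(1)] It vanishes when two cyclically consecutive arguments are identified.
\item[(2)] It vanishes when any one of its arguments is summed over.
\end{enumerate}
Moreover, let $G$ be a plane graph, possibly with links, that has a face bounded by a $4$-cycle $abcd$
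of ordinary edges. Let $G_{ac}$ and $G_{bd}$ be obtained by adding the link $ac$ or $bd$ in this face. Then
\begin{equation}\label{tutte}
\tau P_G=P_{G_{ac}}+P_{G_{bd}} .
\end{equation}
\end{lemma}

Identity \eqref{tutte} is a form of Tutte's relation \cite{Tu}.

\begin{proof}
Property (1) is due to the factor $R$. Since $\sum_a(1-\delta_{ab})(1-\delta_{ad})=q-2+\delta_{bd}$, we have
\[
\sum_aJ=(1-\delta_{bc})(1-\delta_{cd})\bigl[1-\tau(q-2)+(q-1-\tau)\delta_{bd}\bigr]=0,
\]
which proves (2). Every non-crossing partition of four points has a singleton or two consecutive points in
one block. Hence $\sum_{a,b,c,d}JZ=0$ for every planar state $Z$. Applying this to the state of $G$
with terminals $a,b,c,d$, which satisfies $RZ=Z$, we get \eqref{tutte}.
\end{proof}

\subsection{Cylinders}

Let $n\ge4$. The cylinder $\mathcal C_n$ has rows $0,1,\dots,n$, each consisting of five vertices indexed by
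$\Z_5$. Vertex $i$ of row $r$ is adjacent to vertices $i-1$ and $i$ of row $r+1$, and there are no other edges.
We draw the rows on concentric circles, with row $0$ innermost. The graph is bipartite, the two classes
being the even and the odd rows.

Apart from the innermost and outermost faces, all faces are quadrilaterals. For $1\le r\le n-1$ there
are five \emph{faces of level $r$}. Each has one vertex in row $r-1$, two consecutive vertices in row $r$, and
one vertex in row $r+1$. Adding a row acts on states by the transfer matrix
\begin{equation}\label{T}
(TZ)(y)=\sum_{x}Z(x)\prod_{i\in\Z_5}(1-\delta_{x_iy_{i-1}})(1-\delta_{x_iy_i}).
\end{equation}

Let $\pi$ be a non-crossing partition of $\Z_5$. We turn $\mathcal C_n$ into a tile $H_{n,\pi}$ as follows.
Identify the vertices of row $0$ within each block of $\pi$. Let $x_0,\dots,x_4$ be the vertices of row $n$.
In the outer face add a vertex $b$ adjacent to $x_1,x_2,x_3$ and a vertex $d$ adjacent to $x_3,x_4,x_1$. Put
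$a=x_1$ and $c=x_3$. The result is plane and bipartite, and its outer face is bounded by $abcd$. Its state is
$\Phi T^n\delta_\pi$, where
\begin{equation}\label{Phi}
\Phi Z=R\sum_{x_0,x_2,x_4}Z(x_0,a,x_2,c,x_4)\,(1-\delta_{x_2b})(1-\delta_{x_4d}).
\end{equation}

The first lemma gives a lower bound on the growth of the third weight.

\begin{lemma}\label{L:eig}
There are a planar state $\psi$ on five terminals, a real number $\lambda<-4.6$ and a real number
$\kappa\ne0$ such that $T\psi=\lambda\psi$ and $\Phi\psi=\kappa J$.
\end{lemma}

The second lemma gives an upper bound on the other two weights.

\begin{lemma}\label{L:up}
There is a constant $C$ such that, for all $n\ge4$ and all non-crossing $\pi$,
\begin{equation}\label{up}
|\zeta_0(H_{n,\pi})|+|\zeta_1(H_{n,\pi})|\le C\,(50/\tau^5)^n .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:dom}]
Write $\psi=\sum_\pi\psi_\pi\delta_\pi$, where $\pi$ runs over the non-crossing partitions. By
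Lemma~\ref{L:eig},
\[
\sum_\pi\psi_\pi\,\Phi T^n\delta_\pi=\kappa\lambda^nJ .
\]
The coefficient of $R\delta_{ac}$ is $\zeta_2(H_{n,\pi})$ in $\Phi T^n\delta_\pi$, and it is $1$ in $J$. Hence
\[
\max_\pi|\zeta_2(H_{n,\pi})|\ge\frac{|\kappa|}{\sum_\pi|\psi_\pi|}\,(4.6)^n .
\]
Since $\tau^5=5\tau+3>11.09$, we have $50/\tau^5<4.51$. By Lemma~\ref{L:up}, for large $n$ one of the
tiles $H_{n,\pi}$ satisfies \eqref{assA}.
\end{proof}

\section{Technical lemmas}\label{s5}

It remains to prove Lemmas~\ref{L:eig} and~\ref{L:up}. We keep $q=\tau^2$.

\subsection{Proof of Lemma~\ref{L:eig}}

For $i\in\Z_5$ define the planar states
\[
A_i=J(x_{i+1},x_{i+2},x_{i+3},x_{i+4}),\qquad
B_i=\delta_{x_ix_{i+1}}A_i=\delta_{x_ix_{i+1}}A_{i+1},
\]
and let $A=\sum_iA_i$ and $B=\sum_iB_i$. We use the same symbols for the corresponding states on the
terminals $y_i$. We will show that $T$ preserves the span of $A$ and $B$.

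The computation rests on the following rule. Suppose that an argument $x$ of $J$ is adjacent to a set $Y$ of
vertices of the next row. Expand $\prod_{y\in Y}(1-\delta_{xy})$ and sum over $x$. Then $x$ selects a subset
$S\subset Y$, with sign $(-1)^{|S|}$, and is identified with all members of $S$. By Lemma~\ref{L:null}(2), the
term $S=\emptyset$ vanishes. By Lemma~\ref{L:null}(1), so does any term in which two consecutive arguments
select intersecting sets. Only consecutive arguments have common neighbors. Thus the four arguments
must select \emph{disjoint non-empty} sets.

Consider $TA_0$. For $i=1,\dots,4$, the argument $x_i$ selects from $\{y_{i-1},y_i\}$. There are two kinds of terms.
\begin{itemize}
\item All four sets are singletons, and one vertex $y_j$ is left over. For each $j\in\Z_5$ there is exactly one
such term, and it equals $A_j$.
\item One argument $x_i$ selects both of its neighbors. The other choices are then forced, and the term equals
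$-B_{i-1}$.
\end{itemize}
The sum over $x_0$ contributes the factor $q-2+\delta_{y_4y_0}$. Multiplication by $\delta_{y_4y_0}$ turns
$A_4$ and $A_0$ into $B_4$. By Lemma~\ref{L:null}(1), it kills $A_1,A_2,A_3$ and $B_0,\dots,B_3$. Therefore
\begin{equation}\label{TA}
TA_0=(q-2+\delta_{y_4y_0})(A-B+B_4)-\delta_{y_4y_0}B_4=(q-2)(A-B)+qB_4 .
\end{equation}

Next consider $TB_0$. The identified vertices $x_0=x_1$ form one argument, which selects a non-empty set
$S\subset\{y_4,y_0,y_1\}$. The arguments $x_2,x_3,x_4$ select as before, from among $y_1,\dots,y_4$.
\begin{itemize}
\item If $S=\{y_0\}$, the terms are $A_1+A_2+A_3+A_4-B_1-B_2-B_3$.
\item If $S=\{y_1\}$ or $S=\{y_4\}$, the other choices are forced and the term is $A_0$.
\item If $S=\{y_0,y_1\}$ or $S=\{y_4,y_0\}$, the other choices are forced and the term is $-B_0$ or $-B_4$, respectively.
\item If $S$ contains both $y_1$ and $y_4$, there is no admissible selection.
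\end{itemize}
Hence $TB_0=A+A_0-B$. Summing this and \eqref{TA} over the five rotations, we get
\begin{equation}\label{TAB}
TA=5(q-2)A+(10-4q)B,\qquad TB=6A-5B .
\end{equation}

The characteristic polynomial of \eqref{TAB} is
\[
p(\lambda)=\lambda^2+5(3-q)\lambda-(q+10).
\]
With $q=2.61803\ldots$ we find $p(-4.6)<-0.2$ and $p(-4.7)>0.4$. So $p$ has a root $\lambda\in(-4.7,-4.6)$, and
\[
\psi=6A+\bigl(\lambda-5(q-2)\bigr)B
\]
satisfies $T\psi=\lambda\psi$.

Finally, we compute $\Phi\psi$. By Lemma~\ref{L:null}(2), summation over $x_0$ kills $A_1,\dots,A_4$ and
$B_1,B_2,B_3$. It maps $A_0$ to $qA_0$, and each of $B_0$ and $B_4$ to $A_0$. In the remaining sums in \eqref{Phi}, the
argument $x_2$ must select $b$ and the argument $x_4$ must select $d$. Since $RJ=J$, we obtain $\Phi A=qJ$ and $\Phi B=2J$. Thus
$\Phi\psi=\kappa J$ with
\[
\kappa=20-4q+2\lambda>9.5-9.4>0 .
\]
This completes the proof.\qed

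\subsection{Proof of Lemma~\ref{L:up}}\label{s52}

Let $Q_n$ be obtained from $\mathcal C_n$ by identifying row $0$ to one vertex, identifying row $n$ to another,
and removing duplicate edges. It is a quadrangulation of the sphere, whose faces are the $5(n-1)$ faces
of levels $1,\dots,n-1$. We first reduce \eqref{up} to a bound on $P_{Q_n}$, then express $P_{Q_n}$ as a positive
sum, and finally estimate this sum one level at a time.

\medskip\noindent
\emph{Step 1: Comparison with $Q_n$.} Let
\[
X_n=\sum_U\tau^{-|U|}\prod_fw_f(U),
\]
where $U$ runs over the independent subsets of rows $2,\dots,n-2$ and $f$ runs over the faces of levels $1,\dots,n-1$. The
weight \eqref{wf} of such a face is $1+\tau^{-3}$, $\tau^{-1}$ or $\tau$, so it lies in $[\tau^{-1},\tau]$. For
$Q_n$ we have $2|V|-|E|=4$, and all terms of \eqref{hc} are positive. Hence $X_n\le(1+\tau^2)\tau^{-4}P_{Q_n}$.

Now let $G$ be $H_{n,\pi}/bd$ or $H_{n,\pi}+bd$. The quantity $2|V|-|E|$ is bounded uniformly in $n$ and $\pi$.
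So is the number of faces of $G$ other than those of levels $1,\dots,n-1$, and each of these has $|w_f|\le1+\tau$.
The restriction of an independent set of $G$ to rows $2,\dots,n-2$ has a bounded number of preimages. It changes
$|U|$ by a bounded amount and affects only a bounded number of face weights. So \eqref{hc} gives $|P_G|\le CX_n$.
In view of Lemma~\ref{L:tile}(3), it suffices to prove
\begin{equation}\label{goal}
P_{Q_n}\le\tau^7\,(50/\tau^5)^{n-1}.
\end{equation}

\medskip\noindent
\emph{Step 2: A sum over diagonals.} Apply \eqref{tutte} to each face of $Q_n$ in turn. This gives a sum over all
choices $\omega$ of one diagonal link in every face. Let $k(\omega)$ be the number of \emph{clusters} of $\omega$, that is,
of components of the graph formed by all vertices and the chosen diagonals.

In each face draw two disjoint arcs that join the midpoints of adjacent sides and do not cross the chosen
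diagonal. The arcs form disjoint loops on the sphere, and each region between them contains exactly one cluster.
Two clusters are joined by an edge of $Q_n$ exactly when their regions are adjacent. So, after contracting the
links and removing duplicate edges, we are left with a tree on $k(\omega)$ vertices. Its chromatic polynomial is
$q(q-1)^{k(\omega)-1}=\tau^{k(\omega)+1}$. Hence
\begin{equation}\label{diag}
P_{Q_n}=\tau^{1-5(n-1)}\sum_\omega\tau^{k(\omega)} .
\end{equation}

To count the clusters, we keep row $0$ identified but undo the identification of row $n$. For $1\le r\le n$, let
$\rho_r$ be the partition of row $r-1$ given by connectivity through the diagonals of levels less than $r$. Here $\rho_1$ is
a single block of five elements. Let $s_r$ be the number of singletons of $\rho_r$.

Each vertex $x$ of row $r-1$ corresponds to one face of level $r$. The diagonal of this face is either \emph{vertical}, joining
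$x$ to row $r+1$, or \emph{horizontal}, joining two vertices of row $r$. Let $W_r$ be the set of those $x$ for which it is
vertical. The choice of the diagonals of level $r$ is the choice of an arbitrary subset $W_r$ of row $r-1$. Let $\ell_r$
be the number of blocks of $\rho_r$ that are disjoint from $W_r$. A cluster whose last row is $r-1\le n-2$ meets this row in
one such block. At most six clusters of $Q_n$ meet the last two rows. Therefore
\begin{equation}\label{kbound}
k(\omega)\le6+\sum_{r=1}^{n-1}\ell_r .
\end{equation}

For a subset $W$ of a row, let $e(W)$ be the number of pairs of cyclically consecutive vertices in $W$. We claim that
\begin{equation}\label{sing}
s_{r+1}\le\sum_{Y\in\rho_r}e(Y\cap W_r).
\end{equation}
Indeed, let $y$ be a singleton of $\rho_{r+1}$, and let $z,z'$ be its two neighbors in row $r+1$. Consider the disc formed by
the faces of levels at most $r$, with the clusters and arcs inside it. The curve that enters the disc at the midpoint of
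$yz$ has the cluster of $y$ on one side and the cluster of $z$ on the other. It leaves through a boundary edge that has an end in
the cluster of $y$. As $y$ is the only vertex of this cluster in row $r$, that edge is $yz'$. So $z$ and $z'$ are
in the same cluster. The only diagonals in the disc that end at $z$ or $z'$ are vertical diagonals of level $r$. Their other ends are
therefore two consecutive vertices of $W_r$ in one block of $\rho_r$. Different $y$ give different pairs, and
\eqref{sing} follows.

\medskip\noindent
\emph{Step 3: The bound for one level.} Let $t=5/4$. We show that, for every choice of the diagonals of levels less than $r$,
\begin{equation}\label{step}
\sum_{W_r}\tau^{\ell_r}\,t^{s_{r+1}}\le50\,t^{s_r}.
\end{equation}
By \eqref{sing}, the left-hand side is at most
\[
\prod_{Y\in\rho_r}\Bigl(\tau+\sum_{\emptyset\ne W\subset Y}t^{e(W)}\Bigr).
\]
A singleton block contributes $1+\tau$. For a block of size $j\ge2$, the factor is largest when the block consists of consecutive
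vertices. Hence the product is at most $t^{s_r}\prod_{Y\in\rho_r}u_{|Y|}$, where
\begin{align*}
u_1&=(1+\tau)/t<2.1,\\
u_2&=\tau+2+t<4.87,\\
u_3&=\tau+4+2t+t^2<9.7,\\
u_4&=\tau+7+5t+2t^2+t^3<20,\\
u_5&=\tau+10+10t+5t^2+5t^3+t^5<45 .
\end{align*}
The seven possible lists of block sizes give the following upper bounds:
\[
\begin{array}{c|ccccccc}
\text{product}&u_1^5&u_2u_1^3&u_2^2u_1&u_3u_1^2&u_3u_2&u_4u_1&u_5\\ \hline
\text{bound}&40.9&45.2&49.9&42.8&47.3&42&45
\end{array}
\]
All of them are less than $50$, which proves \eqref{step}.

We now sum over the levels $r=n-1,n-2,\dots,1$ in this order. Using \eqref{kbound}, \eqref{step}, $t^{s_n}\ge1$ and $s_1=0$, we get
\[
\sum_\omega\tau^{k(\omega)}\le\tau^6\sum_\omega\tau^{\ell_1+\dots+\ell_{n-1}}\,t^{s_n}\le\tau^6\,50^{\,n-1}.
\]
Together with \eqref{diag}, this gives \eqref{goal}.\qed

\begin{thebibliography}{99}

\bibitem{BKW} S.~Beraha, J.~Kahane and N.~J.~Weiss, Limits of zeros of recursively defined
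families of polynomials, in: \emph{Studies in Foundations and Combinatorics}, Academic Press,
New York, 1978, pp.~213--232.

\bibitem{BL} G.~D.~Birkhoff and D.~C.~Lewis, Chromatic polynomials,
\emph{Trans. Amer. Math. Soc.} \textbf{60} (1946), 355--451.

\bibitem{BBCKK} M.~Biskup, C.~Borgs, J.~T.~Chayes, L.~J.~Kleinwaks and R.~Koteck\'y,
Partition function zeros at first-order phase transitions: A general analysis,
\emph{Commun. Math. Phys.} \textbf{251} (2004), 79--131.

\bibitem{FK} P.~Fendley and V.~Krushkal, Tutte chromatic identities from the Temperley--Lieb
algebra, \emph{Geom. Topol.} \textbf{13} (2009), 709--741.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, The representation theory of affine
Temperley--Lieb algebras, \emph{Enseign. Math.} \textbf{44} (1998), 173--218.

\bibitem{J} B.~Jackson, Zeros of chromatic and flow polynomials of graphs,
\emph{J. Geom.} \textbf{76} (2003), 95--109; arXiv:math/0205047.

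\bibitem{JS} J.~L.~Jacobsen and J.~Salas, Transfer matrices and partition-function zeros for
antiferromagnetic Potts models. IV. Chromatic polynomial with cyclic boundary conditions,
\emph{J. Stat. Phys.} \textbf{122} (2006), 705--760.

\bibitem{M} R.~Mactabi, Planar disk filters and real chromatic roots at Beraha numbers,
arXiv:2610.23989 (2026).

\bibitem{P} V.~Pasquier, Two-dimensional critical systems labelled by Dynkin diagrams,
\emph{Nucl. Phys. B} \textbf{285} (1987), 162--172.

\bibitem{PT} T.~J.~Perrett and C.~Thomassen, Density of chromatic roots in minor-closed graph
families, \emph{Combin. Probab. Comput.} \textbf{27} (2018), 988--998.

\bibitem{R} G.~Royle, Planar triangulations with real chromatic roots arbitrarily close to 4,
\emph{Ann. Comb.} \textbf{12} (2008), 195--210; arXiv:math/0511304.

\bibitem{SS} J.~Salas and A.~D.~Sokal, Transfer matrices and partition-function zeros for
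antiferromagnetic Potts models. I. General theory and square-lattice chromatic polynomial,
\emph{J. Stat. Phys.} \textbf{104} (2001), 609--699.

\bibitem{Sa} H.~Saleur, Zeroes of chromatic polynomials: A new approach to Beraha conjecture
using quantum groups, \emph{Commun. Math. Phys.} \textbf{132} (1990), 657--679.

\bibitem{So} A.~D.~Sokal, Chromatic roots are dense in the whole complex plane,
\emph{Combin. Probab. Comput.} \textbf{13} (2004), 221--261.

\bibitem{Th} C.~Thomassen, The zero-free intervals for chromatic polynomials of graphs,
\emph{Combin. Probab. Comput.} \textbf{6} (1997), 497--506.

\bibitem{Tu} W.~T.~Tutte, On chromatic polynomials and the golden ratio,
\emph{J. Combin. Theory} \textbf{9} (1970), 289--296.

\bibitem{W} D.~R.~Woodall, Zeros of chromatic polynomials, in: \emph{Combinatorial Surveys}
(P.~J.~Cameron, ed.), Academic Press, London, 1977, pp.~199--223.

\end{thebibliography}
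\end{document}
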